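\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aff}{\operatorname{Aff}}
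\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Subalgebras of simple $C^*$-algebras\\ with tracial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a unital separable \CA\ $B$ embeds unitally into a unital separable simple \CA\ which has the Elliott invariant of the Jiang--Su algebra $\cZ$ and is essentially tracially approximated by $\cZ$ if and only if $B$ has a faithful tracial state $\tau$ such that $\pi_\tau(B)''$ is injective and $\tau(K_0(B))=\Z$. More generally, for every stably finite weakly unperforated Elliott invariant, we determine which maps from the $K$-theory and traces of $B$ to that invariant come from unital embeddings into simple \CA s that are essentially tracially nuclear. The target can be chosen $\cZ$-stable, exact if $B$ is exact, and nuclear if $B$ is nuclear. Residual finite dimensionality, quasidiagonality and the UCT are not assumed. This extends the models of Fu and Lin, which are built from cones over residually finite dimensional algebras, to all $B$ for which an embedding is possible.
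\end{abstract}

\section{Introduction}

Since B. Blackadar's example \cite{Bl81} it has been known that an infinite dimensional unital simple \CA\ need not have non-trivial projections. The algebra $\cZ$ of X. Jiang and H. Su \cite{JS} goes further: it has one tracial state and the ordered $K$-theory of $\C$. Both algebras are nuclear. Outside the nuclear class the Elliott invariant says much less. M. D\u{a}d\u{a}rlat \cite{D} placed an arbitrary separable residually finite dimensional (RFD) \CA\ inside a simple tracially AF algebra, and thereby obtained non-amenable algebras with the invariants of AF-algebras. Z. Niu and Q. Wang \cite{NW} showed that algebras produced in this way need not be $\cZ$-stable.

X. Fu and H. Lin \cite{FL} found the projectionless counterpart. From a separable RFD algebra $C$ they built a unital simple \CA\ $A_z^C$ which contains the cone $C_0((0,1],C)$, has the Elliott invariant of $\cZ$, and is essentially tracially approximated by $\cZ$ (Definition \ref{Dtr}). It has stable rank one and strict comparison, and suitable choices of $C$ make it non-exact, or exact and non-nuclear. Tensor products then give non-exact models for all weakly unperforated invariants \cite[Theorems 8.4 and 8.6]{FL}.

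Their construction needs both features of its input. Finite dimensional representations make the limit simple and carry the tracial approximation, while the contractibility of the cone controls the $K$-theory. In particular, $A_z^C$ is always quasidiagonal. The embedding theorems of classification theory allow other inputs, but they are confined to exact algebras. C. Schafhauser \cite{S20} embedded every separable exact UCT algebra with a faithful amenable trace into a simple AF-algebra (see also \cite{S26} on the AF embedding problem), and unital embeddings of nuclear UCT algebras into simple nuclear $\cZ$-stable algebras are classified in \cite{CGSTW}. For finite simple nuclear $\cZ$-stable algebras, a related tracial approximation by cones over finite dimensional algebras is studied in \cite{L26}.

We determine exactly which algebras can replace the cone over $C$. A unital separable \CA\ $B$ embeds unitally into a unital separable simple \CA\ which has the Elliott invariant of $\cZ$ and is essentially tracially approximated by $\cZ$ if and only if it has a tracial state $\tau$ such that
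\[
\tau\ \text{is faithful},\qquad \pi_\tau(B)''\ \text{is injective},\qquad \tau(K_0(B))=\Z
\]
(Corollary \ref{CJS}). This is one case of our main result, Theorem \ref{Tmain}. There the invariant $\cE$ is any stably finite weakly unperforated one, and the maps on $K_0$, $K_1$ and traces are prescribed. They are realized by an embedding of $B$ into a model $A$ for $\cE$ precisely when they respect the unit and the pairing, and the prescribed traces on $B$ are faithful with injective GNS closure. The model is $\cZ$-stable and is essentially tracially approximated by one fixed simple nuclear $\cZ$-stable subalgebra. It can be chosen exact if $B$ is exact and nuclear if $B$ is nuclear, with no appeal to the UCT.

For cones, the RFD hypothesis on $C$ is replaced by the necessary and sufficient condition that $C$ embed into the hyperfinite II$_1$ factor $\cR$ (Corollary \ref{Ccone}). Together with N. Ozawa's theorem \cite{O} that $\cR$ is not quasidiagonal, our result also shows that essential tracial approximation by $\cZ$ does not imply quasidiagonality.

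The construction starts from a simple nuclear algebra $D$ with the required traces, and from the hereditary subalgebra $I\subset D$ on which a fixed pure state vanishes. A theorem of Lusin type gives an embedding of $B$ into the multiplier algebra $M(I)$. (For extensions of nuclear UCT algebras by such ideals, see \cite{GLN}.) For $\widetilde I\subset X\subset M(I)$ we then form the full amalgamated free product $D[X]=D*_{\widetilde I}X$. Only one irreducible representation of $D$ fails to extend uniquely to $D[X]$. As a result $D[X]$ is simple, it agrees with $D$ away from a part of arbitrarily small trace, and its $K$-theory is read off from that of $X$. The procedure resembles the splitting and breaking of orbits in topological dynamics (cf.\ \cite{Pu}). We use it once to insert $B$ and countably many more times to correct the $K$-theory.

Section 2 fixes notation and states the results that we quote. Section 3 contains the Lusin type theorem. The algebra $D[X]$ is introduced in Section 4, and its tracial approximation is treated in Section 5. Section 6 explains how to add or remove one $K$-theory class. The main theorem and its corollaries are proved in Section 7.

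\section{Preliminary}

\begin{nota}
The symbol $\otimes$ denotes the minimal tensor product. We write $a\approx_\ep b$ for $\|a-b\|<\ep$, and $a\in_\ep S$ for ${\rm dist}(a,S)<\ep$. An expression such as $\overline{ST}$ denotes a closed linear span of products, and $\lesssim$ is Cuntz subequivalence. A completely positive (c.p.) map is \emph{nuclear} if it is a point-norm limit of maps that factor through matrix algebras by c.p.\ maps.

For a unital \CA\ $A$, let $T(A)$ and $QT(A)$ be the sets of tracial states and of normalized 2-quasitraces. Let $\rho_A:K_0(A)\to\Aff(T(A))$ be the pairing, and let $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\ge0$. When $T(A)\ne\emptyset$, put $\|a\|_2=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$.
\end{nota}

\begin{nota}
Fix a free ultrafilter $\omega$ on $\N$. Let $A_\omega$ be the norm ultrapower of $A$, and let $J_A$ be its ideal $\{(a_n):\lim_\omega\|a_n\|_2=0\}$. For every separable \SCA\ $S\subset A_\omega$ there is a positive contraction
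\begin{equation}\label{sigma}
e\in J_A\cap S'\quad\text{such that}\quad ex=x\ \text{ for all }x\in S\cap J_A .
\end{equation}
This is \cite[Proposition 4.6]{KR}; the proof, by a quasicentral approximate unit and reindexing, does not need $A$ to be separable. It follows that $\|(1-e)x\|=\|x+J_A\|$ for all $x\in S$.
\end{nota}

\begin{df}[{\cite[Definition 3.1]{FL}}]\label{Dtr}
A unital simple \CA\ $A$ is \emph{essentially tracially in} a class $\mathcal P$ if, given a finite set $\cF\subset A$, $\ep>0$ and $s\in A_+\setminus\{0\}$, one can find a positive contraction $e\in A$ and a nonzero \SCA\ $D\subset A$ belonging to $\mathcal P$ with $e\lesssim s$ and
\[
\|ex-xe\|<\ep,\qquad (1-e)x\in_\ep D,\qquad \|(1-e)x\|\ge\|x\|-\ep\qquad(x\in\cF).
\]
If $\mathcal P$ is the isomorphism class of one algebra $D$, we say that $A$ is \emph{essentially tracially approximated by} $D$.
\end{df}

\begin{df}
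We call a tracial state $\tau$ on a separable \CA\ $B$ \emph{hyperfinite} if $\pi_\tau(B)''$ is injective. These are the uniformly amenable traces \cite[Theorem 3.2.2]{Br}. Restrictions and tensor products of hyperfinite traces are hyperfinite. By Connes' theorem, a nonzero separable \CA\ has a faithful hyperfinite trace if and only if it embeds into $\cR$.
\end{df}

\begin{df}
An \emph{Elliott invariant} is a tuple $\cE=(G_0,g,G_1,\Delta,\rho)$, where $G_0$ and $G_1$ are countable abelian groups, $g\in G_0$, $\Delta$ is a non-empty metrizable Choquet simplex, and $\rho:G_0\to\Aff(\Delta)$ is a homomorphism with $\rho(g)=1$. The positive cone of $G_0$ consists of $0$ and those $x$ for which $\rho(x)$ is strictly positive. These are the unital stably finite weakly unperforated invariants.

Let $\cS$ be the class of unital separable simple $\cZ$-stable \CA s $D$ with $QT(D)=T(D)\ne\emptyset$. Its members have stable rank one and strict comparison \cite{R}. Hence
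\[
\Ell(D)=(K_0(D),[1_D],K_1(D),T(D),\rho_D)
\]
is an Elliott invariant whose positive cone is $K_0(D)_+$.

For each $\Delta$ we fix a nuclear algebra $\cZ_\Delta\in\cS$ with $K_0(\cZ_\Delta)=\Z[1]$, $K_1(\cZ_\Delta)=0$ and $T(\cZ_\Delta)=\Delta$, taking $\cZ_\Delta=\cZ$ when $\Delta$ is a point. It is obtained by tensoring the algebra of \cite[Theorem 4.5]{JS} with $\cZ$; its 2-quasitraces are traces by \cite{H}. We always identify the $K$-theory and traces of $A$ with those of $A\otimes\cZ$.
\end{df}

Let $H$ be a countably generated Hilbert module over $D\in\cS$, with algebras $\K(H)\subset\B(H)$ of compact and adjointable operators. Each $\tau\in T(D)$ induces a trace $\Tr_\tau$ on $\B(H)_+$. It is determined by $\Tr_\tau(\theta_{\xi,\xi})=\tau(\langle\xi,\xi\rangle)$ and $\Tr_\tau(x)=\sup_n\Tr_\tau(x^{1/2}u_nx^{1/2})$, where $(u_n)$ is an approximate unit of $\K(H)$. The function $\tau\mapsto\Tr_\tau(1)$ is the \emph{dimension} of $H$. Call a nonzero module $H$ \emph{soft} if $\K(H)$ has no unit. The description of the Cuntz semigroup in \cite[Theorem 6.6 and Corollary 6.8]{ERS}, combined with \cite[Theorem 3]{CEI}, gives the following.

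\begin{thm}\label{Tmod}
Let $D\in\cS$. Two soft Hilbert $D$-modules with the same dimension are isomorphic. Every strictly positive function in $\Aff(T(D))$ is the dimension of a soft module.
\end{thm}

The \emph{uniform tracial completion} $\cM$ of $D$ is the \CA\ of norm bounded $\|\cdot\|_2$-Cauchy sequences in $D$, modulo $\|\cdot\|_2$-null sequences. It contains $D$, the traces of $D$ extend to it, and its unit ball is $\|\cdot\|_2$-complete.

\begin{thm}\label{Tcompl}
Let $D\in\cS$ and let $\cM$ be its uniform tracial completion.

{\rm(1)} $T(\cM)=T(D)$, and $\cM$ has real rank zero and stable rank one. If $p,q\in\cM$ are projections with $\tau(p)\le\tau(q)$ for all $\tau$, then $p\lesssim q$.

{\rm(2)} Let $B$ be unital and separable, and let $\gamma:T(D)\to T(B)$ be a continuous affine map whose values are hyperfinite. Then there are a unital homomorphism $\iota:B\to\cM$ with $\tau\circ\iota=\gamma(\tau)$ for all $\tau$, and nuclear c.p.\ contractions $\theta_n:B\to\cM$ with $\|\theta_n(b)-\iota(b)\|_2\to0$ for all $b\in B$.
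\end{thm}

Part (1) is \cite[Theorems A--D]{ET}. Part (2) is \cite[Theorem D]{TC}, applied to the completion of $B$ with respect to $\gamma(T(D))$. For $D=\cZ$ one has $\cM=\cR$, and both parts are classical. Only this case is needed for Corollaries \ref{CJS} and \ref{Cqd}.

\section{Embeddings into multiplier algebras}

In this section $D\in\cS$, $\cM$ is its uniform tracial completion, $B$ is a unital separable \CA, and $\gamma:T(D)\to T(B)$ is a continuous affine map whose values are faithful and hyperfinite.

Let $\mu$ be the state of $C(\N\cup\{\infty\})$ with mass $2^{-n}$ at $n$. Apply Theorem \ref{Tcompl}(2) to $B\otimes C(\N\cup\{\infty\})$ and $\tau\mapsto\gamma(\tau)\otimes\mu$. We may then regard $B$ as a unital \SCA\ of $\cM$, and we have mutually orthogonal projections $r_n\in\cM\cap B'$ with
\[
\tau(b)=\gamma(\tau)(b),\qquad \tau(br_n)=2^{-n}\gamma(\tau)(b)\qquad(b\in B,\ \tau\in T(D)).
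\]
Put $\bar r_N=r_1+\cdots+r_N$ and $\bar r_0=0$. Since $B$ need not be exact, its inclusion into $\cM$ need not be nuclear. We therefore work with
\[
\cN=\{y\in\cM:\ \text{the map }B\to\cM,\ b\mapsto y^*by,\ \text{is nuclear}\}.
\]
The first lemma is a variant of the non-commutative Egorov theorem.

\begin{lem}\label{Lego}
The set $\cN$ is a closed right ideal of $\cM$, with $B\cN\subset\cN$ and $r_n\cN\subset\cN$. It contains a positive element $h$ with $d_\tau(h)=1$ for all $\tau\in T(D)$.
\end{lem}

\begin{proof}
A c.p.\ map $\theta:B\to\cM$ is nuclear if and only if $\theta\otimes_{\max}\id_Y$ vanishes on the kernel of $B\otimes_{\max}Y\to B\otimes Y$ for every unital $Y$ \cite[Corollary 3.8.8]{BO}. Let $K_Y$ be the image of this kernel in $\cM\otimes_{\max}Y$. Then $y\in\cN$ if and only if $K_Y(y\otimes1)=0$ for all $Y$. This gives the first assertion.

Let $(b_j)$ be dense in $B$ and let $\ep>0$. By Theorem \ref{Tcompl}(2) there are nuclear c.p.\ contractions $\theta_n:B\to\cM$ such that
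\[
x_n=n^2\sum_{j\le n}(\theta_n(b_j)-b_j)^*(\theta_n(b_j)-b_j)
\]
satisfies $\tau(x_n)<2^{-n}\ep$ for all $\tau$. Put $h_0=1$ and $h_n=(1+x_1+\cdots+x_n)^{-1}$. These positive contractions decrease, and $\tau(h_{n-1}-h_n)=\tau(h_{n-1}x_nh_n)\le\tau(x_n)$. So they converge in $\|\cdot\|_2$ to an element $h^{(\ep)}\in\cM$ with $0\le h^{(\ep)}\le h_n$ and $\tau(h^{(\ep)})\ge1-\ep$. Moreover
\[
\|x_n^{1/2}h^{(\ep)}x_n^{1/2}\|\le\|h_n^{1/2}x_nh_n^{1/2}\|\le1 .
\]
Hence $\|(\theta_n(b_j)-b_j)h^{(\ep)}\|\le1/n$ for $j\le n$. Thus $h^{(\ep)}\theta_n(b)h^{(\ep)}\to h^{(\ep)}bh^{(\ep)}$ in norm for all $b\in B$, and $h^{(\ep)}\in\cN$. Take $h=\sum_m2^{-m}h^{(1/m)}$.
\end{proof}

\begin{lem}\label{Lrank}
The elements $y'$ with $d_\tau(y'y'^*)=1-2^{-N}$ for all $\tau$ are norm dense in $\bar r_N\cN$.
\end{lem}

\begin{proof}
Let $y\in\bar r_N\cN$ and $a=yy^*+\bar r_Nh\bar r_N$. Then $a^{1/m}$ lies in the closed right ideal $\bar r_N\cN$, $a^{1/m}y\to y$, and $d_\tau(a)=\tau(\bar r_N)=1-2^{-N}$. Since $\cM$ has stable rank one, we can take $y'=a^{1/m}x$ with $m$ large and $x$ invertible and close to $y$.
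\end{proof}

The next proof adapts the excision argument of H. Matui and Y. Sato \cite{MS} (see also \cite{KR}).

\begin{lem}\label{Lsmall}
Let $\Psi:B\to\cM_\omega$ be a nuclear c.p.\ map, $f\in J_\cM$ a positive element, $\cF\subset B$ a finite set, $\ep>0$ and $N\ge0$. Then there are $N'>N$ and $s\in J_\cM$, represented by a bounded sequence in $(\bar r_{N'}-\bar r_N)\cN$, such that
\[
s^*bs\approx_\ep f^{1/2}\Psi(b)f^{1/2}\qquad(b\in\cF).
\]
\end{lem}

\begin{proof}
By the Krein--Milman theorem, applied to positive functionals on $M_k(B)$, a c.p.\ map $B\to M_k$ is a point-norm limit of finite sums of maps $b\mapsto[\lambda(d_i^*bd_j)]_{i,j}$, where $\lambda$ is a pure state and $d_i\in B$. A c.p.\ map $\beta$ defined on $M_k$ has the form $\beta(e_{ij})=\sum_lc_{li}^*c_{lj}$. Thus $f^{1/2}\Psi(b)f^{1/2}$ is within $\ep/2$, for $b\in\cF$, of
\begin{equation}\label{pure}
\sum_{l=1}^m\sum_{i,j=1}^k\lambda_l(d_{li}^*bd_{lj})\,c_{li}^*c_{lj},
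\end{equation}
for some pure states $\lambda_l$ of $B$ and elements $d_{li}\in B$, $c_{li}\in J_\cM$. The ideal $J_\cM$ has real rank zero. So we may assume that $pc_{li}=c_{li}$ for all $l,i$, where $p\in J_\cM$ is a projection. Represent $p$ by projections $p_n\in\cM$.

Let $\delta>0$. By \cite[Proposition 2.2]{AAP} there are $a_l\in B_+$ of norm one with
\[
\|a_l(x-\lambda_l(x))a_l\|<\delta\qquad\text{for }x=d_{li}^*bd_{lj},\quad b\in\cF .
\]
After a small change of $a_l$ by functional calculus, there is a nonzero $a_l'\in B_+$ with $a_la_l'=a_l'$. Put $w_l=r_{N+l}a_l'h\in r_{N+l}\cN$. Since $\gamma(\tau)$ is faithful and $d_\tau(h)=1$, we have $\tau(w_lw_l^*)>0$ for all $\tau$ in the compact set $T(D)$. By real rank zero, $\overline{w_l\cM w_l^*}$ contains a projection $q_l$ with $\inf_\tau\tau(q_l)>0$. Then $p_n\lesssim q_l$ for $\omega$-almost all $n$. So there is $t_l\in\cM_\omega$, represented by partial isometries in $q_l\cM\subset r_{N+l}\cN$, such that
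\[
t_l^*t_l=p,\qquad a_lt_l=t_l=r_{N+l}t_l .
\]
It follows that $t_l^*Bt_{l'}=0$ for $l\ne l'$, and that $t_l^*xt_l\approx_\delta\lambda_l(x)p$ for $x=d_{li}^*bd_{lj}$ with $b\in\cF$. Put $N'=N+m$ and $s=\sum_{l,i}d_{li}t_lc_{li}$. If $\delta$ is small enough, $s^*bs$ is within $\ep/2$ of \eqref{pure} for $b\in\cF$.
\end{proof}

\begin{lem}\label{Lstep}
Let $\cF\subset\cF'\subset B$ be finite sets and $\ep,\ep'>0$. Suppose that $y\in\bar r_N\cN$ and a nuclear c.p.\ map $\psi:B\to D$ satisfy $y^*by\approx_\ep\psi(b)$ for $b\in\cF$. Then there are $N'>N$, $y'\in\bar r_{N'}\cN$ and a nuclear c.p.\ map $\psi':B\to D$ such that

{\rm(1)} $y'^*by'\approx_{\ep'}\psi'(b)$ for $b\in\cF'$,

{\rm(2)} $\psi'(b)\approx_\ep\psi(b)$ for $b\in\cF$,

{\rm(3)} $\|y'-y\|_2<\ep'$, and

{\rm(4)} $d_\tau(y'y'^*)=1-2^{-N'}$ for all $\tau\in T(D)$.
\end{lem}

\begin{proof}
Choose c.p.\ maps $\alpha:B\to M_k$ and $\beta:M_k\to\cM$ with
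\[
\beta\alpha(b)\approx_{\ep'/2}y^*by\quad(b\in\cF'),\qquad
\beta\alpha(b)\approx_\ep\psi(b)\quad(b\in\cF).
\]
Write $\beta(e_{ij})=\sum_lc_{li}^*c_{lj}$ and approximate each $c_{li}$ in $\|\cdot\|_2$ by a bounded sequence in $D$. This gives a bounded sequence of c.p.\ maps $M_k\to D$ such that the induced map $\beta':M_k\to D_\omega$ equals $\beta$ modulo $J_\cM$. As $J_D=D_\omega\cap J_\cM$, we have $\|\beta'\alpha(b)-\psi(b)+J_D\|<\ep$ for $b\in\cF$.

Take $e\in J_D$ as in \eqref{sigma} for $S=C^*(D,\beta'(M_k))$, and define
\[
\Psi(b)=(1-e)^{1/2}\beta'\alpha(b)(1-e)^{1/2}+e^{1/2}\psi(b)e^{1/2}.
\]
The map $\Psi:B\to D_\omega$ is nuclear, and it is induced by a bounded sequence of nuclear c.p.\ maps $B\to D$. It equals $\beta\alpha$ modulo $J_\cM$, and
\[
\|\Psi(b)-\psi(b)\|=\|(1-e)(\beta'\alpha(b)-\psi(b))\|<\ep\qquad(b\in\cF).
\]

Next take $f\in J_\cM$ as in \eqref{sigma} for $C^*(B,y,\beta(M_k),\Psi(B))\subset\cM_\omega$. Then $(1-f)\beta\alpha(b)=(1-f)\Psi(b)$ for all $b$. Apply Lemma \ref{Lsmall} to $\Psi$, $f$, $\cF'$, $\ep'/2$ and $N$ to obtain $N'$ and $s$. Put $z=y(1-f)^{1/2}+s$. This element is represented by a bounded sequence in $\bar r_{N'}\cN$, and $z-y\in J_\cM$. Since $\bar r_Ny=y$ and $\bar r_Ns=0$, we have $s^*By=0$. Therefore
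\[
z^*bz=(1-f)y^*by+s^*bs\approx_{\ep'}(1-f)\beta\alpha(b)+f\Psi(b)=\Psi(b)\qquad(b\in\cF').
\]
A suitable coordinate of $z$ and $\Psi$ satisfies (1)--(3). These inequalities are strict, so Lemma \ref{Lrank} lets us arrange (4) as well.
\end{proof}

\begin{thm}\label{TLusin}
There is $y\in\cM$ such that $y^*By\subset D$ and $d_\tau(yy^*)=1$ for all $\tau\in T(D)$.
\end{thm}

\begin{proof}
Let $1\in\cF_1\subset\cF_2\subset\cdots$ be finite sets with dense union in $B$. Start with $N_1=0$, $y_1=0$, $\psi_1=0$ and $\ep_1=1/2$. Lemma \ref{Lstep} gives integers $N_1<N_2<\cdots$, elements $y_n\in\bar r_{N_n}\cN$ and nuclear c.p.\ maps $\psi_n:B\to D$ with
\begin{gather*}
y_n^*by_n\approx_{\ep_n}\psi_n(b)\approx_{\ep_n}\psi_{n+1}(b)\quad(b\in\cF_n),\\
\|y_{n+1}-y_n\|_2<\ep_{n+1},\qquad d_\tau(y_ny_n^*)=1-2^{-N_n}.
\end{gather*}
Here $\ep_{n+1}\le\ep_n/2$ may be chosen after $y_n$. Taking $b=1$ shows that $\|y_n\|^2\le\ep_1+\cdots+\ep_n\le1$. By Dini's theorem there is $m_n$ such that the polynomial $q_n(t)=1-(1-t)^{m_n}$ satisfies $\tau(q_n(y_ny_n^*))>1-2^{1-N_n}$ for all $\tau$. We require that $\ep_{n+1}\le2^{-n}/m_n$.

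The sequence $(y_n)$ converges in $\|\cdot\|_2$ to a contraction $y\in\cM$, with $\|y-y_n\|_2\le2\ep_{n+1}$. For $b\in\bigcup_n\cF_n$ the sequence $(\psi_n(b))$ converges in norm in $D$, and its limit must be $y^*by$. Hence $y^*By\subset D$. Finally, for all $n$,
\[
d_\tau(yy^*)\ge\tau(q_n(yy^*))\ge\tau(q_n(y_ny_n^*))-2m_n\|y-y_n\|_2\ge1-2^{1-N_n}-2^{2-n}.\qedhere
\]
\end{proof}

\begin{cor}\label{Cmod}
There are a soft Hilbert $D\otimes\cZ$-module $H$ of dimension $1$ and a unital embedding $\varphi:B\to\B(H)$ such that $\varphi(B)\cap\K(H)=0$ and $\Tr_\tau\circ\varphi=\gamma(\tau)$ for all $\tau\in T(D\otimes\cZ)=T(D)$.
\end{cor}

\begin{proof}
With $y$ as in Theorem \ref{TLusin}, the space $H_1=\overline{ByD}\subset\cM$ is a countably generated Hilbert $D$-module under $\langle\xi,\zeta\rangle=\xi^*\zeta$. The algebra $B$ acts on it by left multiplication. We have $\K(H_1)=\overline{H_1H_1^*}\subset\cM$, and on this algebra $\Tr_\tau$ is the restriction of $\tau$. Since $yy^*\in\K(H_1)$, an approximate unit $(u_n)$ of $\K(H_1)$ satisfies $\tau(u_n)\to1$. Hence $\Tr_\tau(b)=\tau(b)=\gamma(\tau)(b)$ for $b\in B_+$. In particular the action is faithful.

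Let $H_2$ be a soft Hilbert $\cZ$-module of dimension $1$. Take the external tensor product $H=H_1\otimes H_2$ and $\varphi(b)=b\otimes1$. As $1\notin\K(H_2)$, no nonzero $\varphi(b)$ lies in $\K(H)=\K(H_1)\otimes\K(H_2)$.
\end{proof}

\section{Construction of $D[X]$}

\begin{nota}\label{NI}
Let $D\in\cS$. Fix a pure state $\lambda$ of $D$, with GNS triple $(\pi_\lambda,\cH,\xi)$. Put
\[
L=\{d\in D:\lambda(d^*d)=0\},\qquad I=L\cap L^*,\qquad \widetilde I=I+\C1\subset D.
\]
Let $(a_t)_{t\ge1}$ be a norm continuous increasing approximate unit of $I$. We have $L=\overline{DI}$, and $L^*$ is a Hilbert $D$-module with $\K(L^*)=I$ and $\B(L^*)=M(I)$. Thus $M(I)$ acts on $L^*$ from the left and on $L$ from the right. Since $\lambda$ is pure, each $d\in D$ can be written as
\begin{equation}\label{dec}
d=\lambda(d)1+l_1+l_2^*,\qquad l_1,l_2\in L
\end{equation}
(see \cite[Proposition 3.13.6]{Pe}). The hereditary subalgebra $I$ is full, so we identify $K_*(I)$ with $K_*(D)$. Let $\eta\in K_0(I)$ be the class corresponding to $[1_D]$.
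\end{nota}

\begin{lem}\label{LI}
The module $L^*$ is soft of dimension $1$, and $\|1-a_t\|_2\to0$.
\end{lem}

\begin{proof}
The support $z=1-\lim_ta_t$ of $\lambda$ is a minimal projection in the summand $\B(\cH)$ of $D^{**}$, and $\cH$ is infinite dimensional. So $\tau(z)=0$ for all $\tau\in T(D)$. Hence $\tau(a_t)\to1$, uniformly by Dini's theorem. If $I$ were unital, $z$ would be a nonzero projection in $D$ of trace zero, which is impossible.
\end{proof}

Thus $\tau|_I$ is a state for each $\tau\in T(D)$. Its only extension to a state on a \SCA\ of $M(I)$ containing $I$ is $\Tr_\tau$. For $x\in M(I)$ the function $\tau\mapsto\Tr_\tau(x)$ is continuous, being the uniform limit of $\tau\mapsto\tau(a_tx)$.

\begin{df}
For a separable \CA\ $X$ with $\widetilde I\subset X\subset M(I)$, let
\[
D[X]=D*_{\widetilde I}X
\]
be the full amalgamated free product. It is nonzero, because $\pi_\tau|_I$ is non-degenerate and so extends to a unital representation of $X$.
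\end{df}

If $A$ is a nonzero quotient of $D[X]$, then $D\to A$ is injective because $D$ is simple. So is $X\to A$, because $I$ is an essential ideal of $X$.

\begin{lem}\label{Lext}
Let $A$ be a nonzero quotient of $D[X]$ and let $Y$ be a unital \CA. Suppose that $\pi_D$ and $\pi_X$ are unital representations of $D\otimes Y$ and $X\otimes Y$ on one Hilbert space which agree on $\widetilde I\otimes Y$. Then some representation of $A\otimes Y$ extends both.
\end{lem}

\begin{proof}
We write $d$, $x$, $y$ for the operators given by elements of $D$, $X$, $Y$. Let $V_0$ be the space of vectors annihilated by $I$. It is invariant under $X\otimes Y$, and $LV_0=0$. For $\zeta,\zeta'\in V_0$, the decomposition \eqref{dec} gives
\begin{equation}\label{rel}
\langle d\zeta,\zeta'\rangle=\lambda(d)\langle\zeta,\zeta'\rangle,\qquad
xd\zeta=\lambda(d)x\zeta+(xl_2^*)\zeta,\qquad yd\zeta=dy\zeta,
\end{equation}
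where $xl_2^*\in L^*\subset D$. So $V_1=\overline{DV_0}$ reduces both representations, and $I$ acts non-degenerately on $V_2=V_1^\perp$. We treat $V_1$ and $V_2$ separately. Recall that a representation of a \SCA\ is always a subrepresentation of the restriction of a representation of the larger algebra.

Choose a unital representation $\Pi$ of $A\otimes Y$ whose restriction to $X\otimes Y$ contains $\pi_X|_{V_0}$. Then $\Pi(I)V_0=0$, so \eqref{rel} also holds for $\Pi$. Hence $\sum_id_i\zeta_i\mapsto\sum_i\Pi(d_i)\zeta_i$ is an isometry on $V_1$ which intertwines the actions of $D$, $X$ and $Y$. This gives the extension on $V_1$.

Now choose $\Pi$ so that its restriction to $D\otimes Y$ contains $\pi_D|_{V_2}$. For $x\in X$, $c\in I$ and $\zeta\in V_2$ we have $\Pi(x)c\zeta=\Pi(xc)\zeta=xc\zeta$. The vectors $c\zeta$ span a dense subspace of $V_2$. So $V_2$ is invariant under $\Pi$, and $\Pi|_{V_2}$ is the required extension.
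\end{proof}

\begin{thm}\label{Tsimple}
The algebra $D[X]$ is simple. It is exact if $D$ and $X$ are exact, and nuclear if $D$ and $X$ are nuclear.
\end{thm}

\begin{proof}
By Lemma \ref{Lext} with $Y=\C$, a faithful representation of $D[X]$ factors through every nonzero quotient. So $A=D[X]$ is simple.

Suppose that $D$ and $X$ are exact, and let $J$ be a proper ideal of a unital \CA\ $Y$. Take a unital representation of $A\otimes Y$ with kernel $A\otimes J$. Its restrictions to $D\otimes Y$ and $X\otimes Y$ factor through $D\otimes(Y/J)$ and $X\otimes(Y/J)$. By Lemma \ref{Lext} it factors through $A\otimes(Y/J)$. Hence $A$ is exact.

If $D$ and $X$ are nuclear, a unital representation of $A\otimes_{\max}Y$ gives representations of $D\otimes Y$ and $X\otimes Y$. By the lemma it factors through $A\otimes Y$. Hence $A$ is nuclear.
\end{proof}

Exact sequences for full amalgamated free products are known under various hypotheses; see, for example, \cite{T}. We prove the one we need directly, by a homotopy modelled on those of J. Cuntz and M. Pimsner for Toeplitz algebras \cite{C,Pi}.

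\begin{thm}\label{TK}
There is an exact sequence
\[
0\to K_1(X)\to K_1(D[X])\to\Z\to K_0(X)\to K_0(D[X])\to0,
\]
in which $1\in\Z$ is sent to $\eta-[1_X]$ and the maps $K_i(X)\to K_i(D[X])$ are induced by the inclusion.
\end{thm}

\begin{proof}
Let $E$ be the universal unital \CA\ generated by a unital copy of $D$ and a not necessarily unital copy of $X$, the two copies of $I$ being identified. Let $j:X\to E$ be the inclusion, $P=j(1_X)$ and $p=1-P$. The quotient of $E$ by the ideal generated by $p$ is $D[X]$.

The essential space of $\pi_\lambda|_I$ is $\xi^\perp$. Extend $\pi_\lambda|_I$ to a representation of $X$ which vanishes on $\xi$. Together with $\pi_\lambda$ it defines $\sigma:E\to\B(\cH)$, and $\sigma(p)\ne0$. Since $Xp=Lp=0$, \eqref{dec} gives $pdp=\lambda(d)p$ and $xdp=(xl_2^*)p$. So $Ep=\overline{Dp}$ and $pEp=\C p$. The ideal generated by $p$ is therefore elementary, with $K_0$-group $\Z[p]$ and trivial $K_1$-group. Also $[p]=j_*(\eta-[1_X])$ in $K_0(E)$. By the six-term sequence, it remains to show that $j_*$ is an isomorphism.

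Put $\widehat\cH=\C\xi_0\oplus\cH$, $\xi_1=\xi$ and $\K=\K(\widehat\cH)$. Let $e_{00},e_{01},e_{10},e_{11}$ be the matrix units for $\xi_0,\xi_1$. Define $\sigma':E\to E\otimes\B(\widehat\cH)$ by $\sigma'(w)=P\otimes(0\oplus\sigma(w))$. With respect to the decomposition of $\widehat\cH$, set
\[
F=\begin{pmatrix}D&L\otimes\K(\cH,\C)\\ L^*\otimes\K(\C,\cH)&X\otimes\K(\cH)\end{pmatrix}\subset E\otimes\K .
\]
This is a \CA, since $DL\subset L$, $LX\subset L$ and $L^*L\subset I$. It is stable under multiplication by $\sigma'(E)$. As $\overline{LL^*}=D$, the corner $X\otimes e_{11}$ is full in $F$. So $K_*(F)=K_*(X)$, and the inclusion $F\subset E\otimes\K$ induces $j_*$. For $F'=F$ or $F'=E\otimes\K$, let
\[
W(F')=\{(w,v)\in E\oplus(E\otimes\B(\widehat\cH)):v-\sigma'(w)\in F'\}.
\]
This is an extension of $E$ by $F'$, split by $w\mapsto(w,\sigma'(w))$. The splitting gives projections $K_*(W(F'))\to K_*(F')$, compatible with the inclusion $F\subset E\otimes\K$.

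For a positive contraction $a\in X$ put $v_a=a^{1/2}\otimes e_{00}+(P-a)^{1/2}\otimes e_{10}$. Then $v_a^*v_a=P\otimes e_{00}$ and $\sigma'(X)v_a=0$. So we have homomorphisms from $D$ and $X$ to $W(E\otimes\K)$ given by
\[
\varphi(d)=\big(d,\ d\otimes e_{00}+\sigma'(d)\big),\qquad
\varphi_a(x)=\big(x,\ v_a(x\otimes e_{00})v_a^*+\sigma'(x)\big).
\]
The projection $\varphi(1)$ acts as a unit on $\varphi_a(X)$. Let $a_{t,s}=(1-s)a_t+sP$ for $s\in[0,1]$. For $c\in I$ we have $\varphi_{a_{t,s}}(c)\to\varphi(c)$ as $t\to\infty$, uniformly in $s$. By the universal property of $E$, the maps $\varphi$ and $\varphi_{a_{t,s}}$ therefore define an asymptotic morphism from $E$ to $C([0,1],W(E\otimes\K))$.

At $s=1$ this is the homomorphism $w\mapsto(w,w\otimes e_{00}+\sigma'(w))$. The resulting map $K_*(E)\to K_*(E\otimes\K)=K_*(E)$ is the identity. At $s=0$ we have an asymptotic morphism into $W(F)$, because $\varphi(D)\subset W(F)$, and $\varphi_a(X)\subset W(F)$ whenever $a\in I$. It gives a map $\chi:K_*(E)\to K_*(F)=K_*(X)$. By homotopy invariance, $j_*\chi=\id$.

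On $X$ this last asymptotic morphism is the path of homomorphisms $\varphi_{a_t}$. Each of them is homotopic in $W(F)$, through $\varphi_{sa_t}$, to $\varphi_0:x\mapsto(x,x\otimes e_{11}+\sigma'(x))$. Hence $\chi j_*=\id$.
\end{proof}

\section{Tracial approximation}

The following condition is close to that of a centrally large subalgebra \cite{AP}. We put it in a form that is easy to iterate.

\begin{df}
Let $D\in\cS$ be a unital \SCA\ of a unital separable \CA\ $A$. We say that $A$ is \emph{thin over} $D$ if there is a positive contraction $e\in J_D$ which commutes with $A$ in $A_\omega$ and satisfies $(1-e)A\subset D_\omega$. Equivalently, for each finite set $\cF\subset A$ and $\ep>0$ there is a positive contraction $e\in D$ with
\begin{equation}\label{thin}
\|e\|_2<\ep,\qquad\|ex-xe\|<\ep,\qquad(1-e)x\in_\ep D\qquad(x\in\cF).
\end{equation}
\end{df}

\begin{lem}\label{Lthin}
Put $\cJ=\overline{J_DA_\omega J_D}$. Then $D_\omega+\cJ$ is a \SCA\ of $A_\omega$, and $A$ is thin over $D$ if and only if $A\subset D_\omega+\cJ$.
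\end{lem}

\begin{proof}
The \CA\ $\cJ$ is stable under multiplication by $D_\omega$, which gives the first statement. If $A$ is thin over $D$, then $x=(1-e)x+e^{1/2}xe^{1/2}\in D_\omega+\cJ$ for all $x\in A$.

Conversely, write a dense sequence of $A$ as $x_i=d_i+c_i$ with $d_i\in D_\omega$ and $c_i\in\cJ$. There is a countable set $S_0\subset J_D$ such that all $c_i$ lie in $\overline{S_0A_\omega S_0}$. Take $e\in J_D$ as in \eqref{sigma} for the \CA\ generated by $S_0$ and the $d_i$. Then $ec_i=c_i=c_ie$. So $e$ commutes with $x_i$, and $(1-e)x_i=(1-e)d_i\in D_\omega$.
\end{proof}

\begin{prop}\label{Pthin}
Suppose that $A$ is thin over $D\in\cS$.

{\rm(1)} $QT(A)=T(A)$, and restriction $T(A)\to T(D)$ is an affine homeomorphism.

{\rm(2)} $A\otimes\cZ$ is thin over $D\otimes\cZ$.

{\rm(3)} If $A\in\cS$ and $A_1$ is thin over $A$, then $A_1$ is thin over $D$.

{\rm(4)} If $A\in\cS$, then $A$ is essentially tracially approximated by $D$.
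\end{prop}

\begin{proof}
Let $e=(e_n)\in J_D$ be as in the definition, with $e_n$ positive contractions. The map
\begin{equation}\label{quot}
A\to D_\omega/J_D,\qquad x\mapsto(1-e)x+J_D,
\end{equation}
is a unital homomorphism extending the canonical embedding of $D$.

(1) By \eqref{quot}, every $\tau\in T(D)$ extends to the tracial state $x\mapsto\tau_\omega((1-e)x)$ of $A$, where $\tau_\omega=\lim_\omega\tau$. Let $\sigma\in QT(A)$. Then $\tau=\sigma|_D$ is a trace. The 2-quasitrace $(x_n)\mapsto\lim_\omega\sigma(x_n)$ of $\ell^\infty(A)$ factors through the quotient by the closed ideal $\{(x_n):\lim_\omega\sigma(x_n^*x_n)=0\}$; see \cite{BH} or \cite[Proposition 3.2]{H}. This ideal contains $(e_n)$ and all sequences tending to zero along $\omega$. Hence $\sigma(x)=\tau_\omega((1-e)x)$ for all $x\in A$, which proves (1).

(2) Use $e\otimes1$.

(3) Put $\cJ=\overline{J_D(A_1)_\omega J_D}$ and let $x\in A_\omega$. Applying \eqref{thin} in each coordinate, we find a positive contraction $f\in J_D$ which commutes with $x$ and has $(1-f)x\in D_\omega$. So $x=(1-f)x+f^{1/2}xf^{1/2}\in D_\omega+\cJ$. If $x\in J_A$, then $(1-f)x\in D_\omega\cap J_A=J_D$ by (1), and so $x\in\cJ$. Therefore
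\[
A_1\subset A_\omega+\overline{J_A(A_1)_\omega J_A}\subset D_\omega+\cJ,
\]
and Lemma \ref{Lthin} applies.

(4) Replace $e_n$ by $(e_n-\|e_n\|_2^{1/2})_+$. This does not change $e$, and now $\lim_\omega\sup_\tau d_\tau(e_n)=0$. By strict comparison in $A$, for each nonzero $s\in A_+$ we have $e_n\lesssim s$ for $\omega$-almost all $n$. Since $A$ is simple, \eqref{quot} is isometric. So $\|(1-e)x\|=\|x\|$ for all $x\in A$. Thus $D$ and a suitable $e_n$ satisfy Definition \ref{Dtr}.
\end{proof}

\begin{cor}\label{Cthin}
The algebra $D[X]$ is thin over $D$, and $D[X]\otimes\cZ\in\cS$. The tracial state of $D[X]$ which extends $\tau\in T(D)$ restricts to $\Tr_\tau$ on $X$.
\end{cor}

\begin{proof}
By Lemma \ref{LI}, $f=(1-a_n)_n$ lies in $J_D$. For $x\in X$ we have $x-fxf\in I_\omega\subset D_\omega$. So the generators of $D[X]$ lie in the \CA\ $D_\omega+\cJ$ of Lemma \ref{Lthin}, and $D[X]$ is thin over $D$. The rest follows from Theorem \ref{Tsimple}, Proposition \ref{Pthin} and the paragraph after Lemma \ref{LI}.
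\end{proof}

\section{Adjusting the $K$-theory}

We keep Notation \ref{NI}. Let $q:M(I)\to M(I)/I$ be the quotient map, and let $\partial:K_{i+1}(M(I)/I)\to K_i(I)$, $i\in\Z/2$, be the boundary maps.

\begin{lem}\label{Lcorona}
{\rm(1)} The traces $\Tr_\tau$ give an isomorphism $K_0(M(I))\cong\Aff(T(D))$.

{\rm(2)} The map $K_1(I)\to K_1(M(I))$ is zero.

{\rm(3)} $M(I)/I$ is purely infinite and simple.
\end{lem}

These facts are familiar from the theory of algebras with continuous scale. We include proofs because $D$ need not be exact.

\begin{proof}
(1) Let $P_1,P_2\in M_m(M(I))$ be projections with equal traces. The modules $P_i(L^*)^m\oplus L^*$ are soft and have the same dimension. By Theorem \ref{Tmod} they are isomorphic, so $[P_1]=[P_2]$. Next let $f\in\Aff(T(D))$ take values in $(0,1)$. The direct sum of soft modules of dimensions $f$ and $1-f$ is isomorphic to $L^*$. So $f$ is the trace of a projection in $M(I)$. Such functions generate the group $\Aff(T(D))$.

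(2) The algebra $\cZ$ contains a Haar unitary $w$ \cite[Theorem 2.1]{R}. By stable rank one, every class in $K_1(D\otimes\cZ)$ has the form $[u_0\otimes w]$ with $u_0$ a unitary in $D$. Since $D\cong D\otimes\cZ$, every class in $K_1(D)$ is thus represented by a unitary $u$ with $\tau(u^n)=0$ for all $n\ne0$ and all $\tau$.

The module $H=\overline{(1-u)D}$ has dimension $1$, and $I'=\K(H)$ is the hereditary subalgebra generated by $1-u$. A unit of $I'$ would have trace one and so equal $1$. This is impossible, as $1-u$ is not invertible. So $H$ is soft. The inclusion of $C^*(1-u)\cong C_0((0,1))$ in $I'$ is non-degenerate, and hence extends to $C_b((0,1))\to M(I')$. Therefore $u$ is an exponential in $M(I')$. By Theorem \ref{Tmod}, $H\cong L^*$. The resulting isomorphism $I'\cong I$ respects the identifications with $K_*(D)$, since these are given by the imprimitivity bimodules $H$ and $L^*$. So $[u]\in K_1(I)$ vanishes in $K_1(M(I))$.

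(3) Let $(u_n)$ be an approximate unit of $I$ with $u_{n+1}u_n=u_n$. For $m>n$ we have $d_\tau(u_m-u_n)\le1-\tau(u_{n-1})$, which tends to zero uniformly in $\tau$. By strict comparison, $I$ has continuous scale. The corona of a non-unital, $\sigma$-unital, non-elementary simple \CA\ with continuous scale is purely infinite and simple \cite{L04}.
\end{proof}

Fix an Elliott invariant $\cE=(G_0,g,G_1,\Delta,\rho)$. If $T(A)$ is identified with $\Delta$, call a pair of homomorphisms $\kappa_i:K_i(A)\to G_i$ \emph{compatible} if $\kappa_0([1_A])=g$ and $\rho\circ\kappa_0=\rho_A$.

\begin{lem}\label{Lcell}
Let $D\in\cS$ with $T(D)=\Delta$, and let $\kappa:K_*(D)\to G_*$ be compatible. Let $i\in\Z/2$, $x\in\ker\kappa_i$ and $y\in G_{i+1}$. Then there are a separable $X$ with $\widetilde I\subset X\subset M(I)$ and a compatible $\kappa':K_*(D[X])\to G_*$ such that

{\rm(1)} the composition of $K_*(D)\to K_*(D[X])$ with $\kappa'$ is $\kappa$,

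{\rm(2)} $x$ vanishes in $K_i(D[X])$,

{\rm(3)} if $x=0$, then $y$ is in the range of $\kappa'_{i+1}$, and

{\rm(4)} $D[X]$ is exact if $D$ is exact, and nuclear if $D$ is nuclear.
\end{lem}

\begin{proof}
We will choose a separable commutative \SCA\ $C\subset M(I)/I$ with $1\notin C$, and put $X_0=q^{-1}(C)$ and $X=X_0+\C1$. The extension $X$ of $X/I$ by $I$ is semisplit, by the Choi--Effros lifting theorem. So $X$ is exact, or nuclear, when $D$ is, and (4) follows from Theorem \ref{Tsimple}.

Since $K_0(X)=K_0(X_0)\oplus\Z(\eta-[1_X])$, Theorem \ref{TK} shows that $K_*(X_0)\to K_*(D[X])$ is an isomorphism. Under it, the map $K_*(D)\to K_*(D[X])$ becomes $K_*(I)\to K_*(X_0)$. By Corollary \ref{Cthin}, $\rho_{D[X]}$ becomes the map $K_0(X_0)\to K_0(M(I))=\Aff(\Delta)$. By Lemma \ref{Lcorona}(3) and \cite{C}, every $K_1$-class of $M(I)/I$ is represented by a unitary with full spectrum, and every $K_0$-class by a projection other than $0$ and $1$.

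Case $i=0$. Here $\rho_D(x)=0$, so $x$ vanishes in $K_0(M(I))$. Thus $x=\partial[v]$ for a unitary $v\in M(I)/I$ with full spectrum. Take $C=C^*(1-v)\cong C_0(\R)$. We get the exact sequence
\[
0\to K_1(I)\to K_1(X_0)\to\Z\xrightarrow{\,1\mapsto x\,}K_0(I)\to K_0(X_0)\to0 .
\]
So $\kappa_0$ descends to a map $\kappa_0'$ on $K_0(X_0)=K_0(I)/\Z x$, and this map respects the pairing. The group $K_1(X_0)$ is either $K_1(I)$ or $K_1(I)\oplus\Z$, and it is the latter if $x=0$. Extend $\kappa_1$ by sending the new generator, if there is one, to $y$.

Case $i=1$. By Lemma \ref{Lcorona}(2), $x=\partial c$ for some $c\in K_0(M(I)/I)$. If $x$ has finite order $m\ge1$, then $mc=q_*(f)$ for some $f\in\Aff(\Delta)$. In that event replace $c$ by $c+q_*((\rho(y)-f)/m)$, so that $\partial c=x$ and $mc=q_*(\rho(y))$. Write $c=[p]$ with $p\ne0,1$, and take $C=\C p$. We get the exact sequence
\[
0\to K_0(I)\to K_0(X_0)\to\Z\xrightarrow{\,1\mapsto x\,}K_1(I)\to K_1(X_0)\to0 .
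\]
So $\kappa_1$ descends to $K_1(X_0)=K_1(I)/\Z x$. If $x$ has infinite order, then $K_0(X_0)=K_0(I)$ and we are done. Otherwise $K_0(X_0)=K_0(I)\oplus\Z w$, where $w$ is any lift of $m\in\Z$. The image of $w$ in $K_0(M(I))$ and the element $\rho(y)$ are both sent to $mc$ by $q_*$. After changing $w$ by an element of $K_0(I)$ we may therefore assume that they are equal. Extend $\kappa_0$ by $\kappa_0'(w)=y$.
\end{proof}

\section{Conclusion of the construction}

\begin{thm}\label{Tmain}
Let $\cE=(G_0,g,G_1,\Delta,\rho)$ be an Elliott invariant and let $B$ be a unital separable \CA. Let $\kappa_i:K_i(B)\to G_i$ $(i=0,1)$ be homomorphisms and let $\gamma:\Delta\to T(B)$ be a continuous affine map. The following are equivalent.

{\rm(1)} Every $\gamma(\tau)$ is faithful and hyperfinite, $\kappa_0([1_B])=g$, and
\[
\rho(\kappa_0(x))(\tau)=\rho_B(x)(\gamma(\tau))\qquad(x\in K_0(B),\ \tau\in\Delta).
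\]

{\rm(2)} There are an algebra $A\in\cS$ which is essentially tracially approximated by $\cZ_\Delta$, an identification $\Ell(A)=\cE$, and a unital embedding $B\to A$ which induces $(\kappa_0,\kappa_1,\gamma)$.

{\rm(3)} There are a unital separable simple \CA\ $A$ which is essentially tracially in the class of nuclear \CA s, an identification $\Ell(A)=\cE$, and a unital embedding $B\to A$ which induces $(\kappa_0,\kappa_1,\gamma)$.

\smallskip\noindent
The algebra $A$ in {\rm(2)} is $\cZ$-stable, has stable rank one and strict comparison, and all its 2-quasitraces are traces. When the conditions hold, $A$ can always be chosen non-exact. If $B$ is exact, $A$ can be chosen exact and non-nuclear. If $B$ is nuclear, $A$ can be chosen nuclear.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Put $D=\cZ_\Delta\otimes\cZ$ and choose $I\subset D$ as in Notation \ref{NI}. Apply Corollary \ref{Cmod} to $\cZ_\Delta$. By Theorem \ref{Tmod} and Lemma \ref{LI}, the resulting $D$-module is isomorphic to $L^*$. So we may regard $B$ as a unital \SCA\ of $M(I)$ with $B\cap I=0$ and $\Tr_\tau|_B=\gamma(\tau)$.

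Let $X=B+I$. This is a split extension of $B$ by $I$, so
\[
K_0(X)=K_0(B)\oplus\Z\eta,\qquad K_1(X)=K_1(B).
\]
By Theorem \ref{TK}, the embedding of $B$ into $A_1=D[X]\otimes\cZ$ is an isomorphism on $K$-theory. By Corollary \ref{Cthin} and Proposition \ref{Pthin}, we have $A_1\in\cS$ and $T(A_1)=\Delta$, and the embedding induces $\gamma$. Thus $\kappa$ becomes a compatible map $\kappa^{(1)}:K_*(A_1)\to G_*$. If $B$ is exact, or nuclear, then so are $X$ and, by Theorem \ref{Tsimple}, $A_1$.

Now apply Lemma \ref{Lcell} repeatedly. We obtain algebras
\[
A_n\subset A_{n+1}=A_n[X_n]\otimes\cZ
\]
in $\cS$ with trace simplex $\Delta$, and compatible maps $\kappa^{(n)}:K_*(A_n)\to G_*$ which commute with the inclusions. At each step we may either put one given element of $G_*$ into the range, or annihilate one given element of the kernel. All groups involved are countable. By a diagonal enumeration we arrange that each element of $G_*$ is in the range of some $\kappa^{(n)}$, and that each element of each $\ker\kappa^{(m)}$ vanishes in $K_*(A_n)$ for some $n>m$.

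Let $A=\lim_nA_n$. It is unital, separable and simple, and it is $\cZ$-stable by \cite[Corollary 3.4]{TW}. It is exact, or nuclear, when $B$ is. By Corollary \ref{Cthin}, Proposition \ref{Pthin}(2),(3) and induction, $A_n$ is thin over $D\otimes\cZ^{\otimes n}$. It follows from \eqref{thin} that $A$ is thin over its subalgebra
\[
D\otimes\cZ^{\otimes\infty}\cong\cZ_\Delta .
\]
By Proposition \ref{Pthin}(1),(4), we have $A\in\cS$ and $T(A)=\Delta$, and $A$ is essentially tracially approximated by this subalgebra. The maps $\kappa^{(n)}$ induce a compatible isomorphism $K_*(A)\to G_*$, that is, an identification $\Ell(A)=\cE$. Under it the embedding $B\subset A_1\subset A$ induces $(\kappa_0,\kappa_1,\gamma)$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). The conditions on $\kappa_0$ hold for any unital homomorphism, and every $\tau\in T(A)$ is faithful. It suffices to show that $\tau$ is hyperfinite. We may assume that $A$ is infinite dimensional, so that it has nonzero positive elements $s$ with $d_\tau(s)$ arbitrarily small. By Definition \ref{Dtr}, each finite subset of $N=\pi_\tau(A)''$ is then approximated in the 2-norm of $\tau$ by an injective von Neumann subalgebra. So the identity of $N$ is a point-ultraweak limit of trace preserving conditional expectations onto injective subalgebras. Hence $N$ is semidiscrete, and therefore injective.

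It remains to make $A$ non-exact, or exact and non-nuclear. Let $C$ be $C^*(\mathbb F_2)$, which is RFD and not exact (see \cite{BO}), or a non-nuclear \SCA\ of the CAR algebra \cite{Bl85}, which is exact. In both cases the unitization $B_0$ of $C_0((0,1],C)$ has a faithful hyperfinite tracial state $\sigma$. The inclusion $B\to B\otimes B_0$ is a homotopy equivalence. So (1) holds for $B\otimes B_0$, with the same $\kappa$ and with $\tau\mapsto\gamma(\tau)\otimes\sigma$. In the first case the resulting algebra $A$ contains $B_0$ and is not exact.

In the second case we use a different device, since subalgebras of nuclear algebras need not be nuclear. Let $A$ be the exact algebra built above from the exact algebra $B$. The first step of the construction, applied to $B_0$ and $\sigma$, gives $D_0\cong\cZ$, $X=B_0+I$ and an exact algebra $A_0=D_0[X]\otimes\cZ\in\cS$ which is thin over a copy of $\cZ$.

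We check that $A_0$ is not nuclear. Take a representation $\pi$ of $X/I=B_0$ on a space $V$ such that $\pi(B_0)''$ is not injective. Let $\bar\pi_\lambda$ be the extension of $\pi_\lambda|_I$ to $X$ which vanishes on $\xi$, and let $z$ be the projection onto $\C\xi$. The maps
\[
d\mapsto\pi_\lambda(d)\otimes1,\qquad x\mapsto\bar\pi_\lambda(x)\otimes1+z\otimes\pi(x+I)
\]
define a representation of $D_0[X]$ on $\cH\otimes V$. It generates $\B(\cH)\,\overline\otimes\,\pi(B_0)''$, which is not injective. So $A_0$ is not nuclear.

More generally, every representation of an algebra $D'\in\cS$ extends to $D'[X']$ with the same weak closure whenever $X'/I'$ has a character: extend canonically on the essential space of $I'$, and use the character on its complement. Representations also extend from $D'$ to $D'\otimes\cZ$, by tensoring with an irreducible representation of $\cZ$. Now run the construction for $B\otimes B_0$, which is exact and not nuclear. The argument just given for $A_0$ applies verbatim to its first algebra $A_1$, and yields a representation with non-injective weak closure $N$. In the later steps $X_n/I_n$ is commutative. So this representation extends successively to all $A_n$. On the infinite tensor product of the Hilbert spaces it extends to the limit, where it generates $N\,\overline\otimes\,\B(\ell^2)$. The limit is therefore exact and not nuclear.
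\end{proof}

With $B=\C$ the theorem gives models with the properties listed in \cite[Theorems 8.4 and 8.6]{FL}. With $\cE=\Ell(\cZ)$, $\kappa_0=\tau_*$ and $\kappa_1=0$, it gives the following.

\begin{cor}\label{CJS}
Let $B$ be a unital separable \CA\ and $\tau\in T(B)$. The following are equivalent.

{\rm(1)} $\tau$ is faithful and hyperfinite, and $\tau(K_0(B))=\Z$.

{\rm(2)} There is a unital trace preserving embedding of $(B,\tau)$ into a unital separable simple \CA\ $A$ which is essentially tracially approximated by $\cZ$, has a unique tracial state, and satisfies
\[
(K_0(A),K_0(A)_+,[1_A],K_1(A))=(\Z,\Z_+,1,\{0\}).
\]
In this case one can take $A\in\cS$, with $A$ exact if $B$ is exact and nuclear if $B$ is nuclear.
\end{cor}

\begin{cor}\label{Ccone}
Let $C$ be a separable \CA\ and let $\cE$ be an Elliott invariant with simplex $\Delta$. The following are equivalent.

{\rm(1)} $C$ embeds into $\cR$.

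{\rm(2)} $C_0((0,1],C)$ embeds into some $A\in\cS$ with $\Ell(A)=\cE$ which is essentially tracially approximated by $\cZ_\Delta$.

{\rm(3)} $C$ embeds into some $A\in\cS$ which has the Elliott invariant of a simple monotracial AF-algebra and is essentially tracially approximated by $\cZ$.
\end{cor}

\begin{proof}
Suppose that $C\subset\cR$. The unitized cone $B\subset C([0,1],\cR)$ has a faithful hyperfinite tracial state, $K_0(B)=\Z[1]$ and $K_1(B)=0$. Theorem \ref{Tmain} with $\gamma$ constant gives (2). For (3), take $B=C^*(C,1)\subset\cR$ with the trace $\tau$ of $\cR$, and put $G_0=\Q+\tau(K_0(B))\subset\R$, $G_1=0$ and $\kappa_0=\tau_*$.

Conversely, the algebras $A$ in (2) and (3) have faithful hyperfinite traces, by the proof of (3)$\Rightarrow$(1) in Theorem \ref{Tmain}. So they embed into $\cR$. If $C_0((0,1],C)$ embeds into $\cR$, then so does its multiplier algebra, which contains $C$.
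\end{proof}

\begin{cor}\label{Cqd}
There is a unital separable simple $\cZ$-stable \CA\ which is essentially tracially approximated by $\cZ$, has the Elliott invariant of a simple monotracial AF-algebra, and is not quasidiagonal.
\end{cor}

\begin{proof}
The factor $\cR$ is not quasidiagonal \cite{O}. By Arveson's extension theorem, some separable \SCA\ $C\subset\cR$ is not quasidiagonal. Apply Corollary \ref{Ccone}(3).
\end{proof}

\begin{rem}
(1) The algebra $A$ constructed in Theorem \ref{Tmain} has a little more than Definition \ref{Dtr} requires. One unital copy of $\cZ_\Delta$ serves for all $\cF$, $\ep$ and $s$, and the element $e$ lies in that copy.

(2) The target $A$ depends on $B$, and we do not claim that it satisfies the UCT. We also do not know whether $A$ can be chosen nuclear whenever $B$ is exact. So the theorem does not decide which exact \CA s embed into $\cZ$ itself or into an AF-algebra.
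\end{rem}

\end{document}
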